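\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\M}{\mathbb{M}^2(\kappa)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\camb}{\overline{\nabla}}
\newcommand{\zb}{\bar z}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{15cm}{1.5pt}\vspace{.4cm}

{\Large\bf A short proof of the Espinar--Rosenberg theorem\\[3mm]
on complete constant mean curvature surfaces}

\vspace{.3cm}\rule{15cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the classification, due to Espinar and Rosenberg, of
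complete constant mean curvature surfaces in $\E$ with Gaussian curvature of one
sign. It uses the structure equations and Liouville's theorem, and no earlier
classification of surfaces in these spaces.
\end{abstract}

\section{Introduction}

The starting point of the subject is a result of T.~Klotz and R.~Osserman on
$H$-surfaces, that is, surfaces of constant mean curvature $H$.

\medskip
{\bf Theorem \cite{KO}:} {\it Apart from minimal surfaces, round spheres and
circular cylinders, every complete $H$-surface in $\mathbb{R}^3$ has points of
positive and points of negative Gaussian curvature $K$.}
\medskip

D.~Hoffman \cite{Ho} and R.~Tribuzy \cite{T} treated the other space forms.
J.~M.~Espinar and H.~Rosenberg \cite{ER} then treated the spaces $\E$,
$\kappa\neq4\tau^2$, the simply connected homogeneous three-manifolds whose isometry
group has dimension four. Their classification consists of two statements, which we
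prove in Sections \ref{Spos} and \ref{Sneg}.

\medskip
{\bf Theorem \ref{Tpos}.} {\it A complete $H$-surface in $\E$ with $K\geq0$ is a
rotational sphere, in which case $4H^2+\kappa>0$, or a vertical cylinder over a
complete curve of geodesic curvature $2H$ in $\M$.}

\medskip
{\bf Theorem \ref{Tneg}.} {\it Suppose that $H^2+\tau^2>|\kappa-4\tau^2|$ or, more
generally, that $-(H^2+\tau^2)<\kappa-4\tau^2<4(H^2+\tau^2)$. Then a complete
$H$-surface in $\E$ with $K\leq0$ is a vertical cylinder over a complete curve of
geodesic curvature $2H$ in $\M$.}
\medskip

The wider range in the second statement is that of \cite[Remark 4.1]{ER}. (We follow
the numbering of the arXiv version of \cite{ER}.)

We keep the first step of \cite{ER}, which goes back to \cite{KO}: by Liouville's
theorem, the Abresch--Rosenberg differential has constant norm. Most of the work in
\cite{ER} lies in identifying the surfaces with this property. It takes a formula
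for the gradient of the angle function $\nu$, the Jacobi equation, a polynomial
elimination, the classification of $H$-surfaces with constant $\nu$, and a case by
case study of those on which the differential vanishes. These surfaces can also be
found from later and more general classifications. Daniel, Domingos and Vit\'orio
\cite{DDV} determined all $H$-surfaces with constant $K$, by a much longer
computation. Dom\'{\i}nguez-V\'azquez and Manzano \cite{DM} listed those with
vanishing differential, by reduction to the classification in \cite{AR}; see also
\cite{ABR} for spheres in product spaces.

We replace this part of the proof by two observations.
\begin{itemize}
\item If the norm is a positive constant, the surface is flat, and the tangent part
of the vertical field can be read as a map into the plane. This map takes values in
an algebraic curve, while its Jacobian is a non-zero multiple of $\nu^4$. So
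$\nu\equiv0$.
\item If the norm is zero and $4H^2+\kappa\leq0$, the Gauss equation and $K\geq0$
give $\nu=0$ point by point. If it is zero and $4H^2+\kappa>0$, an explicit
conformal metric is complete and has constant positive curvature, so the surface is
a sphere.
\end{itemize}
The rotational symmetry of this sphere takes a few more lines, so we do not need the
theorem of Abresch and Rosenberg on $H$-spheres, which \cite{ER} quotes. Also, a
single estimate now serves for both theorems and both signs of $\kappa-4\tau^2$.

Section \ref{Sgeom} contains the structure equations and turns the two observations
into propositions. Their proofs, which depend only on that section, are in Sections
\ref{Sconst} and \ref{Szero}.

\section{The equations of an $H$-surface in $\E$}\label{Sgeom}

We recall from \cite{D} that there is a Riemannian submersion $\pi:\E\to\M$ onto the
simply connected space form of curvature $\kappa$. Its fibers are tangent to a unit
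Killing field $\xi$ with
\begin{equation}\label{killing}
\camb_X\xi=\tau\,X\wedge\xi .
\end{equation}
The rotations about any fiber are isometries that fix it pointwise and preserve $\xi$
and the orientation.

Let $\Sigma$ be a connected immersed $H$-surface. Surfaces are classified up to
coverings, so we pass to the universal cover and take $\Sigma$ simply connected. Let
$N$ be a unit normal, and $z$ a conformal parameter with
$N\wedge\partial_z=i\partial_z$. Write the fundamental forms as
\[
I=\lambda|dz|^2,\qquad II=p\,dz^2+\lambda H|dz|^2+\bar p\,d\zb^2 ,
\]
and put $\nu=\ip{\xi}{N}$, $A=\ip{\xi}{\partial_z}$. We use the constants
\[
c=H+i\tau,\qquad a=|c|^2=H^2+\tau^2,\qquad b=\kappa-4\tau^2\neq0,
\]
so that $4a+b=4H^2+\kappa$. The Gauss and Codazzi equations (\cite{D}; see \cite{FM}
for this form) are
\begin{equation}\label{gauss}
K=a+b\nu^2-\frac{4|p|^2}{\lambda^2},\qquad p_{\zb}=\frac{\lambda}{2}\,b\nu A .
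\end{equation}
From $|\xi|=1$ we have
\begin{equation}\label{unit}
4|A|^2=\lambda(1-\nu^2),
\end{equation}
and differentiating $A$ and $\nu$ with \eqref{killing} and the Gauss--Weingarten
formulae gives
\begin{equation}\label{first}
A_z=\frac{\lambda_z}{\lambda}A+p\nu,\qquad
A_{\zb}=\frac{\lambda}{2}\,c\nu,\qquad
\nu_z=-\bar cA-\frac{2p}{\lambda}\bar A .
\end{equation}

The Abresch--Rosenberg differential $Q\,dz^2$ of \cite{AR,AR2} and its norm $u$ are
given by
\[
Q=2cp-bA^2,\qquad u=|Q|/\lambda .
\]
Both are globally defined on $\Sigma$; the function $q$ of \cite{ER} is $4u^2$.

\begin{lemma}
$Q$ is holomorphic, and
\begin{gather}
\Delta\ln u=2K\quad\text{where } u\neq0,\label{lap}\\
\Bigl|\,u-\sqrt{a(a+b\nu^2-K)}\,\Bigr|\leq\frac{|b|}{4}(1-\nu^2).\label{triangle}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{first}, $Q_{\zb}=\lambda cb\nu A-\lambda cb\nu A=0$. So
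$\ln|Q|$ is harmonic where $Q\neq0$, and \eqref{lap} follows from
$\Delta\ln\lambda=-2K$. By \eqref{gauss} and \eqref{unit}, the numbers $2cp/\lambda$
and $bA^2/\lambda$ have moduli $\sqrt{a(a+b\nu^2-K)}$ and $|b|(1-\nu^2)/4$, so
\eqref{triangle} is the triangle inequality.
\end{proof}

\begin{definition}
A \emph{vertical cylinder} is a surface $\pi^{-1}(\alpha)$, with $\alpha$ a curve in
$\M$. A \emph{rotational sphere} is an immersed sphere invariant under the rotations
about a fiber. The former include the Hopf tori of the Berger spheres, and the latter
the slices of $\mathbb{S}^2(\kappa)\times\mathbb{R}$.
\end{definition}

\begin{remark}\label{Rcyl}
A complete $H$-surface with $\nu\equiv0$ is a vertical cylinder over a complete curve
of geodesic curvature $2H$. Indeed, $\xi$ is then tangent to $\Sigma$, and parallel
on $\Sigma$ by \eqref{killing}. So $\Sigma$ is a Euclidean plane, swept out by the
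fibers through an integral curve of the horizontal field $E=N\wedge\xi$. As
$II(\xi,\xi)=0$, the projection of this curve has geodesic curvature $II(E,E)=2H$.
\end{remark}

We need Liouville's theorem in the following form. For compact surfaces it is the
maximum principle, and for open ones it is their parabolicity.

\medskip
{\bf Theorem \cite{Hu}:} {\it On a complete connected Riemannian surface of
non-negative curvature, a subharmonic function with values in $[-\infty,\infty)$ that
is bounded above is constant.}
\medskip

The next two results, proved in Sections \ref{Sconst} and \ref{Szero}, deal with
constant $u$.

\begin{proposition}\label{Pconst}
If $u$ is a positive constant on an $H$-surface in $\E$, then $\nu\equiv0$.
\end{proposition}

\begin{proposition}\label{Pzero}
Let $\Sigma$ be a complete $H$-surface in $\E$ with $u\equiv0$ and $K\geq0$. If
$4H^2+\kappa\leq0$, then $\nu\equiv0$. If $4H^2+\kappa>0$, then $\Sigma$ is a
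rotational sphere.
\end{proposition}

\section{Complete $H$-surfaces of non-negative curvature}\label{Spos}

\begin{theorem}\label{Tpos}
A complete $H$-surface in $\E$ with $K\geq0$ is a rotational sphere, in which case
$4H^2+\kappa>0$, or a vertical cylinder over a complete curve of geodesic curvature
$2H$ in $\M$.
\end{theorem}

\begin{proof}
By \eqref{triangle}, $u\leq\sqrt{a(a+|b|)}+|b|/4$. If $u\not\equiv0$, its zeros are
isolated, and $\ln u$ is subharmonic by \eqref{lap}, with value $-\infty$ at the
zeros. By Liouville's theorem it is constant. Thus $u$ is constant in every case, and
we conclude by Propositions \ref{Pconst} and \ref{Pzero} and Remark \ref{Rcyl}.
\end{proof}

\section{Complete $H$-surfaces of non-positive curvature}\label{Sneg}

\begin{theorem}\label{Tneg}
Suppose that $H^2+\tau^2>|\kappa-4\tau^2|$ or, more generally, that
$-(H^2+\tau^2)<\kappa-4\tau^2<4(H^2+\tau^2)$. Then a complete $H$-surface in $\E$
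with $K\leq0$ is a vertical cylinder over a complete curve of geodesic curvature $2H$
in $\M$.
\end{theorem}

\begin{proof}
The hypothesis reads $-a<b<4a$, and it implies $a>0$. By \eqref{triangle},
\[
u\geq f(\nu^2),\qquad f(t)=\sqrt{a(a+bt)}-\frac{|b|}{4}(1-t).
\]
The function $f$ is concave on $[0,1]$, and both $f(0)=a-|b|/4$ and
$f(1)=\sqrt{a(a+b)}$ are positive. So $u$ has a positive lower bound, and the flat
metric $uI=|Q|\,|dz|^2$ is complete. The function $-\ln u$ is bounded above. By
\eqref{lap} it is subharmonic for $I$, hence for the conformal metric $uI$.
Liouville's theorem on $(\Sigma,uI)$ shows that $u$ is a positive constant, and we
conclude by Proposition \ref{Pconst} and Remark \ref{Rcyl}.
\end{proof}

\begin{remark}
The flat metric is used in \cite{ER}, and so is the triangle inequality when $b>0$.
The concavity of $f$ makes their separate computation for $b<0$ unnecessary.
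\end{remark}

\section{$H$-surfaces with $u$ a positive constant}\label{Sconst}

{\bf Proposition \ref{Pconst}.} {\it If $u$ is a positive constant on an $H$-surface
in $\E$, then $\nu\equiv0$.}

\begin{proof}
By \eqref{lap} the surface is flat, so each point lies in a coordinate disk $U$ on
which $\lambda=1$. There $Q$ is holomorphic with constant modulus, hence constant. By
\eqref{gauss} and \eqref{unit},
\begin{equation}\label{flat}
4|p|^2=a+b\nu^2=a+b-4b|A|^2 .
\end{equation}
Since $Q+bA^2=2cp$, it follows that
\[
|Q+bA^2|^2=a\bigl(a+b-4b|A|^2\bigr).
\]
This is a polynomial equation in $\operatorname{Re}A$ and $\operatorname{Im}A$ with
constant coefficients. It is not trivial, because its term of degree four is
$b^2|A|^4$. So the image of the map $A:U\to\mathbb{C}$ has empty interior, and by the
inverse function theorem the Jacobian of $A$ vanishes everywhere. By \eqref{first}
and \eqref{flat}, this Jacobian is
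\[
|A_z|^2-|A_{\zb}|^2=\nu^2\Bigl(|p|^2-\frac a4\Bigr)=\frac b4\,\nu^4 .
\]
Hence $\nu\equiv0$.
\end{proof}

\begin{remark}
The quantity $b\nu^4$ also appears in an integral formula of Torralbo and Urbano
\cite{TU}, who deduce from it that compact flat surfaces in $\E$ have $\nu\equiv0$.
Above, the algebraic curve takes the place of compactness.
\end{remark}

\section{Complete $H$-surfaces with $u\equiv0$}\label{Szero}

{\bf Proposition \ref{Pzero}.} {\it Let $\Sigma$ be a complete $H$-surface in $\E$
with $u\equiv0$ and $K\geq0$. If $4H^2+\kappa\leq0$, then $\nu\equiv0$. If
$4H^2+\kappa>0$, then $\Sigma$ is a rotational sphere.}

\begin{proof}
We have $2cp=bA^2$. If $a=0$, then $H=\tau=0$ and $A\equiv0$, so $\Sigma$ is a slice
of $\M\times\mathbb{R}$. Its curvature $\kappa=b$ is non-zero, hence positive, and the
statement holds. Assume now $a>0$, and set
\[
g=a+\frac{b|A|^2}{\lambda}=a\nu^2+\frac{4H^2+\kappa}{4}\,(1-\nu^2).
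\]
Then $4|p|^2/\lambda^2=(g-a)^2/a$. The Gauss equation and the last equation of
\eqref{first} become
\begin{gather}
K+\frac{g^2}{a}=2g+b\nu^2=\frac{4H^2+\kappa+b\nu^2}{2},\label{K0}\\
c\,\nu_z=-gA.\label{nu0}
\end{gather}

{\bf Case $4H^2+\kappa\leq0$.} Here $b\leq-4a<0$. The left side of \eqref{K0} is
non-negative, so $\nu\equiv0$.

\medskip
{\bf Case $4H^2+\kappa>0$.} Here $g\geq\min\{a,H^2+\kappa/4\}>0$, so the metric
$g^2I$ is complete. Since $g_z=-b\nu\nu_z/2$, equation \eqref{nu0} gives
$(\ln g)_z=b\nu A/(2c)$. Differentiating, and using \eqref{first}, \eqref{nu0} and
\eqref{K0},
\[
\Delta\ln g=\frac{2b}{\lambda c}\Bigl(\frac{\lambda c\,\nu^2}{2}-\frac{g|A|^2}{\bar c}\Bigr)
=b\nu^2-\frac{2g(g-a)}{a}=K-\frac{g^2}{a}.
\]
Thus $g^2I$ has constant curvature $(K-\Delta\ln g)/g^2=1/a>0$. Being complete for
this metric and simply connected, $\Sigma$ is a sphere.

It remains to find the axis. Let $o$ be a maximum point of $\nu$. By \eqref{nu0},
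$A(o)=0$, that is, $N(o)=\pm\xi$. Every tangent vector $X$ satisfies
$2A\,dz(X)=\ip{\xi}{X-iN\wedge X}$, so $2cp=bA^2$ means that
\[
II(X,X)=H|X|^2+\operatorname{Re}\Bigl(\frac{b}{4c}\,\ip{\xi}{X-iN\wedge X}^2\Bigr).
\]
The right side makes sense for any unit vector $N$ of $\E$ and any $X\perp N$. Write
it as $\ip{S_NX}{X}$, where $S_N$ is a symmetric operator on $N^\perp$ depending
smoothly on $N$. Along each geodesic $\gamma$ of $\Sigma$, the pair $(\gamma,N)$ then
solves the ordinary differential system
\[
\camb_{\gamma'}\gamma'=\ip{S_N\gamma'}{\gamma'}\,N,\qquad
\camb_{\gamma'}N=-S_N\gamma' .
\]
A rotation $R$ about the fiber through $o$ preserves the metric, $\xi$ and $\wedge$,
so it takes solutions to solutions. It also fixes $o$ and $N(o)$. By uniqueness of
solutions, $R$ takes the geodesic of $\Sigma$ with initial velocity $v\in T_o\Sigma$
to the one with initial velocity $dR(v)$. These geodesics cover $\Sigma$, which is
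therefore invariant under $R$.
\end{proof}

\begin{remark}
Equation \eqref{nu0} and a formula equivalent to \eqref{K0} occur in the proof of
\cite[Lemma 6.1]{ER}, which draws on \cite{dCF,FM}. The idea of reading $Q=0$ as a
first order system for the unit normal comes from \cite{AR}.
\end{remark}

\begin{thebibliography}{DDV}

\bibitem[AR]{AR} U.~Abresch and H.~Rosenberg, A Hopf differential for constant mean
curvature surfaces in $\mathbb{S}^2\times\mathbb{R}$ and
$\mathbb{H}^2\times\mathbb{R}$, {\it Acta Math.} {\bf 193} (2004), 141--174.

\bibitem[AR2]{AR2} U.~Abresch and H.~Rosenberg, Generalized Hopf differentials,
{\it Mat. Contemp.} {\bf 28} (2005), 1--28.

\bibitem[ABR]{ABR} H.~Alencar, M.~Batista and H.~Rosenberg, An Abresch--Rosenberg type
tensor and a gap theorem for CMC hypersurfaces in $\mathbb{S}^n\times\mathbb{R}$ and
$\mathbb{H}^n\times\mathbb{R}$, arXiv:2610.14223.

\bibitem[dCF]{dCF} M.~do Carmo and I.~Fern\'andez, A Hopf theorem for open surfaces in
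product spaces, {\it Forum Math.} {\bf 21} (2009), 951--963.

\bibitem[D]{D} B.~Daniel, Isometric immersions into 3-dimensional homogeneous
manifolds, {\it Comment. Math. Helv.} {\bf 82} (2007), 87--131.

\bibitem[DDV]{DDV} B.~Daniel, I.~Domingos and F.~Vit\'orio, Constant mean curvature
isometric immersions into $\mathbb{S}^2\times\mathbb{R}$ and
$\mathbb{H}^2\times\mathbb{R}$ and related results, {\it Ann. Inst. Fourier} {\bf 73}
(2023), 203--249.

\bibitem[DM]{DM} M.~Dom\'{\i}nguez-V\'azquez and J.~M.~Manzano, Isoparametric surfaces
in $\E$-spaces, arXiv:1803.06154.

\bibitem[ER]{ER} J.~M.~Espinar and H.~Rosenberg, Complete constant mean curvature
surfaces in homogeneous spaces, {\it Comment. Math. Helv.} {\bf 86} (2011), 659--674;
arXiv:0903.2439.

\bibitem[FM]{FM} I.~Fern\'andez and P.~Mira, A characterization of constant mean
curvature surfaces in homogeneous 3-manifolds, {\it Differential Geom. Appl.} {\bf 25}
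(2007), 281--289.

\bibitem[Ho]{Ho} D.~Hoffman, Surfaces of constant mean curvature in manifolds of
constant curvature, {\it J. Differential Geom.} {\bf 8} (1973), 161--176.

\bibitem[Hu]{Hu} A.~Huber, On subharmonic functions and differential geometry in the
large, {\it Comment. Math. Helv.} {\bf 32} (1957), 13--72.

\bibitem[KO]{KO} T.~Klotz and R.~Osserman, Complete surfaces in $E^3$ with constant
mean curvature, {\it Comment. Math. Helv.} {\bf 41} (1966/67), 313--318.

\bibitem[TU]{TU} F.~Torralbo and F.~Urbano, On the Gauss curvature of compact surfaces
in homogeneous 3-manifolds, {\it Proc. Amer. Math. Soc.} {\bf 138} (2010), 2561--2567.

\bibitem[T]{T} R.~Tribuzy, Hopf's method and deformations of surfaces preserving mean
curvature, {\it An. Acad. Brasil. Ci\^enc.} {\bf 50} (1978), 447--450.

\end{thebibliography}

\end{document}
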